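\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\parity}{par}
\newcommand{\cstar}{($*$)}
\newcommand{\cnew}{($**$)}

\begin{document}

\title{An exact cycle condition for injectivity in reversible systems of interacting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycle condition of Banaji and Craciun on the DSR graph of an interaction network is sufficient for injectivity but not necessary, and the same is true of its later refinements. We give a weaker condition, involving only chordless cycles, which is sufficient for every DSR graph. It is also necessary whenever no species participates irreversibly in an interaction, with arbitrary modulators allowed. For general DSR graphs we identify the weakest sufficient condition which survives the deletion of irreversible edges. For undirected graphs we obtain a decomposition theorem and a randomised polynomial-time test, which in particular recognises strongly sign determined matrices. With irreversible reactions, every sufficient condition at least as general as the original one is coNP-hard to check.
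\end{abstract}

\section{Introduction}

A model of a chemical or ecological system usually starts from a list of {\bf species} and a list of {\bf interactions}. The rates of the interactions are seldom known, although one generally knows which species raise a given rate and which lower it. Banaji and Craciun \cite{BC} encoded this information in a signed, labelled multigraph, the {\bf DSR graph}. Their main theorem states that a condition on its cycles, Condition~\cstar, implies certain inequalities between minors, and hence that the system with outflows is injective. We call a DSR graph {\bf compatible} if it guarantees these inequalities. This paper has two aims:
\begin{enumerate}
\item To find a condition on cycles which is necessary as well as sufficient for compatibility;
\item To find out when such conditions can be checked efficiently.
\end{enumerate}

Condition~\cstar\ goes back to work of Craciun and Feinberg on mass action systems \cite{CF}, and was carried over to general kinetics in \cite{BC2}. It was weakened by Shinar and Feinberg \cite{SF2}, and again by Knight, Shinar and Feinberg \cite{KSF} (see also \cite{Fbook}). None of these conditions is necessary, even for reversible reaction networks. Exact criteria are available in terms of minors or sign vectors \cite{BDB,SF1,BP,VS}, but they range over exponentially many objects and do not describe the cycles responsible. Cycles were known to characterise the much stronger property that no square submatrix has terms of both signs in its determinant \cite{BC2,HKG}. To our knowledge, no exact cycle criterion allowing for cancellation between terms was known.

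Several ideas are borrowed. Our minimality argument is modelled on the treatment of autocatalytic cores by Blokhuis, Lacoste and Nghe \cite{BLN}, and our cores are signed relatives of theirs and of the Metzler cores of Vassena and Stadler \cite{VS}. The decomposition follows the pattern found by Conforti and Rao for strongly unimodular matrices \cite{CR}. The algorithm uses known algebraic techniques, which are credited in Appendix~\ref{app}.

The main result is that a new condition, {\bf Condition~\cnew}, is sufficient for compatibility in every DSR graph, and necessary in every DSR graph without irreversible edges.

\subsection{Summary of the results}

{\bf An exact condition.} Condition~\cnew\ disregards every cycle which has an undirected chord. It asks that no remaining e-cycle should amplify, either by its own stoichiometry or with the help of one additional path. Theorem~\ref{main} and Corollary~\ref{maincor} state its consequences.

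{\bf Irreversible edges.} In an arbitrary DSR graph, certain subgraphs termed {\bf cores} are exactly the obstructions to the graph being compatible and remaining so when irreversible edges are deleted (Theorem~\ref{cores}). No criterion which only forbids configurations of cycles can be more general than the absence of cores.

{\bf Algorithms.} An undirected DSR graph is compatible iff it splits, along blocks of rank one, into graphs satisfying the older cycle conditions. This can be tested in randomised polynomial time (Theorem~\ref{alg}). With irreversible reactions the problem is coNP-complete, and so is checking Condition~\cstar\ itself (Theorem~\ref{hard}).

\subsection{An example: a phosphorylation chain}

Writing $T$ for ATP and $D$ for ADP, consider, for $k\geq2$, the reactions
\begin{equation}\label{chain}
R_0:\ T\rightleftharpoons D,\qquad R_i:\ X_{i-1}+T\rightleftharpoons X_i+D\quad(i=1,\ldots,k).
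\end{equation}
The cycles $T R_0 D R_1$ and $T R_0 D R_1 X_1 R_2$ are e-cycles which meet in a single path from a species to a reaction. The earlier cycle conditions therefore give no conclusion. However the longer cycle has chords, and we shall see that Condition~\cnew\ holds for every $k$.

\section{Interaction networks}

\subsection{The systems}

As in \cite{BC}, let $x$ range over a rectangular domain in $\mathbb R^n$, let $v(x)\in\mathbb R^m$ be the vector of rates, and consider
\begin{equation}\tag{$N_\theta$}
\dot x=f(v(x))-Q_\theta(x).
\end{equation}
All functions are $C^1$. The $i$th component of $Q_\theta$ is a function $q_i(x_i)$ with $q_i'>0$ if $i\in\theta$, and is zero otherwise. The cases $\theta=\emptyset$ and $\theta=\{1,\ldots,n\}$ are written $(N_0)$ and $(N_+)$. A square matrix $J$ is a {\bf $P_0^{(-)}$ matrix} if all principal minors of $-J$ are nonnegative.

We quote the following from \cite[Section~3]{BC}; the first part rests on \cite{GN}. If all Jacobians of $(N_0)$ are $P_0^{(-)}$ matrices, then $(N_+)$ is injective, and each $(N_\theta)$ has at most one nondegenerate equilibrium in the relative interior of any invariant affine subset of the domain.

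\subsection{DSR graphs and their realisations}

A {\bf DSR graph} $G$ is a bipartite multigraph with $n$ S-vertices and $m$ R-vertices. Each edge has a sign and a label in $(0,\infty]$, and is of one of three kinds:
\begin{enumerate}
\item {\bf Undirected};
\item {\bf Modulating}, i.e., directed from its S-vertex to its R-vertex, with label $\infty$;
\item {\bf Irreversible}, i.e., directed from its R-vertex to its S-vertex.
\end{enumerate}
Edges of kinds 1 and 2 have {\bf S-to-R direction}, and edges of kinds 1 and 3 have {\bf R-to-S direction}. Parallel edges have opposite signs, and if both have R-to-S direction then both are labelled $\infty$. We call $G$ {\bf reversible} if it has no irreversible edges, and {\bf undirected} if all its edges are undirected.

The DSR graph of a network is built as follows. Each nonzero sign taken by $(Df)_{ij}$ gives an edge of that sign from interaction $j$ to species $i$, labelled $|(Df)_{ij}|$ if this entry is constant and $\infty$ otherwise. Each nonzero sign taken by $-(Dv)_{ji}$ gives an edge in the opposite direction. Two opposite edges of equal sign are merged into an undirected edge, which keeps the label of the first.

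{\bf Realisations.} Give each edge $e$ with R-to-S direction a value $a_e$, equal to its label if this is finite, and an arbitrary nonnegative number otherwise. Give each edge with S-to-R direction an arbitrary value $b_e\geq0$. For an S-vertex $s$ and an R-vertex $r$ put
\[
A_{sr}=\sum\sign(e)\,a_e,\qquad B_{sr}=\sum\sign(e)\,b_e,
\]
summing over the edges between $s$ and $r$ with the relevant direction. The pair $(A,B)$ is a {\bf realisation} of $G$. At each point, $(Df,-Dv^T)$ is a realisation of the DSR graph of the network.

Write $A[\delta|\gamma]$ for the minor with rows $\delta$ and columns $\gamma$. Adapting a term from \cite{BP}, we call $G$ {\bf compatible} if
\[
A[\delta|\gamma]\,B[\delta|\gamma]\geq0\qquad\text{for every realisation and all }|\delta|=|\gamma|.
\]
These inequalities are the conclusion of the main theorem of \cite{BC}. By the Cauchy--Binet formula they make $-AB^T$ a $P_0^{(-)}$ matrix. Induced subgraphs of compatible graphs are compatible.

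{\bf Switching} at a vertex means reversing the signs of all edges at that vertex. It negates the same row or column in $A$ and $B$, and so preserves compatibility.

\section{Matrix-theoretic results}

A {\bf matching} will mean a nonempty set $M=\{e_1,\ldots,e_k\}$ of disjoint edges with S-to-R direction. If $e_i$ joins $s_i$ to $r_i$, let $A_M$ be the $k\times k$ matrix with entries $\sign(e_j)A_{s_ir_j}$.

Let $A$ come from a realisation, and let $x$ be a vector indexed by the R-vertices. An edge $e$ with S-to-R direction, from $s$ to $r$, {\bf drives} $r$ if
\[
\sign(e)\,x_r\,(Ax)_s<0.
\]
The pair $(A,x)$ is a {\bf witness} if $x\neq0$ and every $r$ in the support of $x$ is driven by some edge. Witnesses are a form of the discordance of \cite{SF1}. The following equivalences are essentially known \cite{BC,BP,VS}.

\begin{lem}\label{equiv}
The following are equivalent: (a) $G$ is compatible; (b) $I+AB^T$ is nonsingular for every realisation; (c) $G$ has no witness; (d) $\det A_M\geq0$ for every realisation and every matching.
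\end{lem}
\begin{proof}
(a)$\Rightarrow$(b). All principal minors of $AB^T$ are nonnegative, so $\det(I+AB^T)\geq1$.

(b)$\Rightarrow$(c). Given a witness, choose for each $r$ in the support one driving edge $e=sr$, and put $b_e=|x_r/(Ax)_s|$. Set all other $b_e$ to zero. Then $B^TAx=-x$, so $Ax$ is a nonzero vector in the kernel of $I+AB^T$.

(c)$\Rightarrow$(d). If $\det A_M<0$, then $A_M\xi=-\lambda\xi$ for some $\lambda>0$ and real $\xi\neq0$. Put $x_{r_i}=\sign(e_i)\xi_i$, with all other entries zero. Then $\sign(e_i)x_{r_i}(Ax)_{s_i}=-\lambda\xi_i^2$, so $(A,x)$ is a witness.

(d)$\Rightarrow$(a). Expanding $B[\delta|\gamma]$ gives $A[\delta|\gamma]B[\delta|\gamma]=\sum_M\det A_M\prod_{e\in M}b_e$, the sum being over matchings with vertex set $\delta\cup\gamma$.
\end{proof}

The next lemma shows that a smallest witness dictates the signs of all nearby undirected edges.

\begin{lem}\label{minimal}
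Suppose $G$ is incompatible. After switching, there are a realisation, a matching $M$ of positive edges with S-vertices $\delta$ and R-vertices $\gamma$, and a vector $x\geq0$ with support $\gamma$, such that
\begin{enumerate}
\item $(Ax)_s<0$ for all $s\in\delta$;
\item every edge with S-to-R direction between $\delta$ and $\gamma$ which is not in $M$ is negative.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a witness $(A,x)$ whose support $\gamma$ is as small as possible, and switch so that $x\geq0$ and $Ax\leq0$. An edge with S-to-R direction from $s$ to $r\in\gamma$ now drives $r$ iff it is positive and $(Ax)_s<0$. Call a set of S-vertices {\em covering} if every $r\in\gamma$ is driven by an edge from this set.

We claim that a covering set $\delta'$ has at least $|\gamma|$ elements. Otherwise there is $z\neq0$, supported in $\gamma$, with $(Az)_s=0$ for all $s\in\delta'$. We may assume that $z$ has a negative entry. Let $t>0$ be the least number for which $x'=x+tz$ has a zero entry in $\gamma$. Then $x'\geq0$, and $Ax'$ agrees with $Ax$ on $\delta'$. In particular $x'\neq0$, and each vertex in its support is still driven from $\delta'$. This is a witness with smaller support, a contradiction.

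Choose one driving edge for each $r\in\gamma$. Their S-vertices form a covering set $\delta$, so they are distinct. The chosen edges thus form a matching $M$, and (1) holds. Suppose a positive edge outside $M$, with S-to-R direction, joins $s\in\delta$ to $r\in\gamma$. It drives $r$. As parallel edges have opposite signs, $s$ is not the partner of $r$ in $M$. Removing that partner from $\delta$ leaves a covering set of size $|\gamma|-1$, contrary to the claim.
\end{proof}

\section{Cycles and cores in DSR graphs}

\subsection{Cycles, ears and cores}

{\bf Cycles.} A cycle is always oriented, respects the directions of its edges, and repeats no edge or vertex. Cycles of length $2$ are {\bf short}. The parity of a cycle $C$ is $\parity(C)=(-1)^{|C|/2}\prod_{e\in C}\sign(e)$, which is unchanged by switching. It is an {\bf e-cycle} if the parity is $1$, and an {\bf o-cycle} otherwise.

The {\bf gain} of $C$ is $\infty$ if $C$ has an edge labelled $\infty$. Otherwise it is the product of the labels traversed from R to S, divided by the product of those traversed from S to R. We call $C$ an {\bf s-cycle} if its gain is $1$, and {\bf expansive} if its gain exceeds $1$. Short cycles are expansive e-cycles.

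A {\bf chord} of $C$ is an {\em undirected} edge, not in $C$, joining two vertices of $C$. A cycle with no chord is {\bf chordless}. More generally, a subgraph is {\bf full} if it contains every undirected edge joining two of its vertices.

{\bf Coherence.} Let $K$ be a subgraph, and $M\subset K$ a matching covering its vertices. The pair $(K,M)$ is {\bf coherent} if all edges of $K\setminus M$ have R-to-S direction and, after suitable switching, the edges of $M$ are positive and those of $K\setminus M$ are negative.

In a cycle we take $M$ to be the edges traversed from S to R. A coherent cycle is clearly an e-cycle. Conversely, in an e-cycle we can switch successive vertices to give every edge but the last its required sign, and the parity then forces the sign of the last.

{\bf Ears.} An {\bf ear} of $C$ is a directed path $P$ from an R-vertex of $C$ to an S-vertex of $C$, which has inner vertices, none of them on $C$. Let $K(C,P)$ consist of $C$, $P$ and all undirected edges joining two of their vertices. Let $M$ be the edges of $C$ and $P$ traversed from S to R. The ear is {\bf coherent} if $(K(C,P),M)$ is coherent.

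{\bf Cores.} Let $(K,M)$ be coherent, with $K$ full and $M=\{s_1r_1,\ldots,s_kr_k\}$. Given a realisation, let $d_i$ be the value $a_e$ of the $i$th edge of $M$, or zero if that edge is modulating. Let $c_{ij}$ be the value $a_e$ of the edge of $K\setminus M$ between $s_i$ and $r_j$, or zero if there is none. We call $(K,M)$ a {\bf core} if, for some realisation and some positive $x_1,\ldots,x_k$,
\begin{equation}\label{growth}
\sum_j c_{ij}x_j>d_ix_i\qquad(i=1,\ldots,k).
\end{equation}

\subsection{The main results}

We first recall the condition of \cite{BC}, and the refinement of \cite{KSF} in the language of DSR graphs.

{\bf Condition~\cstar}: Every e-cycle is an s-cycle, and no two e-cycles which agree in orientation on their common edges have a nonempty intersection all of whose components have odd length.

{\bf Condition~(KSF)}: No e-cycle is expansive, and no two e-cycles have as their intersection a single path, traversed by both from an S-vertex to an R-vertex.

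The new condition is the following.

{\bf Condition~\cnew}: No chordless e-cycle is expansive or has a coherent ear.

Clearly \cstar\ implies (KSF). Also (KSF) implies \cnew: a coherent ear of $C$ from $r$ to $s$, followed by the part of $C$ from $s$ to $r$, is a second e-cycle, meeting $C$ in just that part.

\begin{thm}\label{main}
Every DSR graph satisfying Condition~\cnew\ is compatible. A reversible DSR graph is compatible if and only if it satisfies Condition~\cnew.
\end{thm}

The proofs of this and the following theorems are given in Section~\ref{proofs}. We record first what it says about dynamics.

\begin{cor}\label{maincor}
If the DSR graph $G$ of a network satisfies Condition~\cnew, then $(N_+)$ is injective, and each $(N_\theta)$ has at most one nondegenerate equilibrium in the relative interior of any invariant affine subset of the domain. If $G$ is reversible and fails Condition~\cnew, then some system $(N_+)$ on $\mathbb R^n$, for which $(Df,-Dv^T)$ is a realisation of $G$, has two asymptotically stable equilibria.
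\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{main} and the facts quoted from \cite{BC}. For the second, Lemma~\ref{equiv} gives a realisation and $z\neq0$ with $AB^Tz=-z$. Take $f(v)=Av$ and $v(x)=-B^Tx$. Choose each $q_i$ with $q_i'>0$, $q_i(0)=0$, $q_i(z_i)=z_i$ and $q_i'(0)=q_i'(z_i)=\lambda$. Then $0$ and $z$ are equilibria with Jacobian $-AB^T-\lambda I$, which is Hurwitz stable for large $\lambda$.
\end{proof}

Theorem~\ref{main} is a consequence of an exact statement about all DSR graphs.

\begin{thm}\label{cores}
Let $G$ be any DSR graph.
\begin{enumerate}
\item $G$ has no core iff $G$, and every graph obtained from $G$ by deleting irreversible edges, is compatible.
\item If $G$ satisfies Condition~\cnew, then it has no core. The converse holds if $G$ is reversible, or if all its labels are $1$ or $\infty$.
\end{enumerate}
\end{thm}

{\bf Remark.} By (1), any sufficient condition for compatibility which survives the deletion of irreversible edges implies the absence of cores. This covers \cstar, (KSF), and any variant which merely forbids certain unions of cycles.

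{\bf Splits.} Let $G$ be undirected, with no short cycles. A {\bf split} is a partition of its vertices into $W$ and $U$, with a set of S-vertices $X\subset W$ and a set of R-vertices $Y\subset U$, each of size at least $2$, such that:
\begin{itemize}
\item the edges between $W$ and $U$ are exactly all pairs $xy$ with $x\in X$, $y\in Y$;
\item every $4$-cycle formed by these edges is an e-cycle and an s-cycle.
\end{itemize}
The second requirement says that the corresponding submatrix of $A$ is constant and of rank one. The {\bf pieces} of the split are the subgraphs induced on $W\cup\{y\}$ and $U\cup\{x\}$, for any $y\in Y$ and $x\in X$. Changing $x$ or $y$ only rescales a row or column.

\begin{thm}\label{alg}
Let $G$ be an undirected DSR graph with no short cycles.
\begin{enumerate}
\item $G$ is compatible iff repeated splitting reduces it to graphs satisfying Condition~(KSF).
\item If the finite labels are rational, there is a randomised polynomial-time algorithm which always accepts a compatible $G$, and rejects an incompatible $G$ with probability at least $1/2$. If all labels are $1$ or $\infty$, compatibility is decidable in deterministic polynomial time.
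\end{enumerate}
\end{thm}

{\bf Remark.} A real matrix is {\bf strongly sign determined} (SSD) if each of its square submatrices is singular or sign nonsingular \cite{BDB}. The matrix defines an undirected DSR graph, with an edge for each nonzero entry carrying its sign and magnitude. By Lemma~\ref{equiv}(d), this graph is compatible iff the matrix is SSD. Theorems~\ref{main} and~\ref{alg} thus characterise and recognise SSD matrices.

\begin{thm}\label{hard}
Let $\mathcal P$ be any property of DSR graphs which follows from Condition~\cstar\ and implies compatibility. Deciding $\mathcal P$ is coNP-hard, even for reaction networks in which each reaction involves two species and all stoichiometric coefficients are $1$ or $2$. For these networks, deciding \cstar, \cnew\ or compatibility is coNP-complete.
\end{thm}

\section{Graph-theoretic results}\label{proofs}

\subsection{From witnesses to cycles}

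\begin{lem}\label{corewit}
An incompatible DSR graph has a core. Conversely, a graph with a core $(K,M)$ is incompatible if $K$ contains every edge with R-to-S direction joining two of its vertices.
\end{lem}
\begin{proof}
Take $M$ and $x$ from Lemma~\ref{minimal}. Let $K$ consist of $M$ and all negative edges with R-to-S direction between $\delta$ and $\gamma$. Then $(K,M)$ is coherent, and $K$ is full by part (2) of that lemma. The edges with R-to-S direction left out of $K$ are positive, so omitting them can only decrease $Ax$. Hence (\ref{growth}) holds.

For the converse, switch as in the definition of coherence, put $x_{r_i}=x_i$, and set all other entries of $x$ to zero. Then $(Ax)_{s_i}=d_ix_i-\sum_jc_{ij}x_j<0$. So the edges of $M$ drive the $r_i$, and $(A,x)$ is a witness.
\end{proof}

\begin{lem}\label{corecycle}
A DSR graph with a core fails Condition~\cnew.
\end{lem}
\begin{proof}
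Choose a core $(K,M)$ with as few vertices as possible. Form a digraph $\Gamma$ on $\{1,\ldots,k\}$, with an arc $j\to i$ for each edge of $K\setminus M$ between $r_j$ and $s_i$. Loops may occur, but there are no parallel arcs. By (\ref{growth}) every vertex has an incoming arc. A strong component of $\Gamma$ which no arc enters from outside again defines a core, so $\Gamma$ is strongly connected.

A shortest cycle of $\Gamma$ corresponds to a cycle $C$ of $K$ which alternates between $M$ and $K\setminus M$. It is coherent, and hence an e-cycle. Any other edge of $K$ between vertices of $C$ would give a shorter cycle in $\Gamma$. Since $K$ is full, $C$ is chordless.

If $C$ contains all vertices of $K$, then $K=C$. After renumbering, (\ref{growth}) reads $c_{i,i-1}x_{i-1}>d_ix_i$, with indices modulo $k$. Multiplying gives $\prod c_{i,i-1}>\prod d_i$, so $C$ is expansive.

Otherwise, some path in $\Gamma$ leaves the cycle and then returns to it for the first time. It corresponds to an ear $P$ of $C$ whose edges traversed from S to R lie in $M$. As $K$ is full, $K(C,P)\subset K$, and so $P$ is coherent.
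\end{proof}

\begin{lem}\label{cyclecore}
Let $C$ be a chordless e-cycle. If $C$ is expansive, then it is a core. If $C$ has gain at least $1$ and a coherent ear $P$, then $K(C,P)$ is a core.
\end{lem}
\begin{proof}
In both cases the subgraph is full and coherent. Give positive values to all its edges labelled $\infty$. For the moment do this for modulating edges too, since lowering $d_i$ to zero afterwards preserves (\ref{growth}). The values can be chosen so that the ratio $g=\prod c_{i,i-1}/\prod d_i$ around $C$ is at least $1$, and exceeds $1$ if $C$ is expansive.

The matrix $L=(c_{ij}/d_i)$ is nonnegative and irreducible. Its principal submatrix belonging to $C$ has spectral radius $g^{2/|C|}$. In the first case this submatrix is $L$ and $g>1$. In the second it is a proper principal submatrix and $g\geq1$. By the Perron--Frobenius theorem, $L$ has spectral radius greater than $1$ in both cases. Its positive eigenvector satisfies (\ref{growth}).
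\end{proof}

\begin{proof}[Proof of Theorem~\ref{cores}]
(1) Suppose a graph obtained by deleting irreversible edges (possibly none) is incompatible. By Lemma~\ref{corewit} it has a core. This is also a core of $G$, since the two graphs have the same undirected edges. Conversely, if $G$ has a core $(K,M)$, delete all irreversible edges outside $K$. The result is incompatible by Lemma~\ref{corewit}.

(2) The first statement is Lemma~\ref{corecycle}. Now suppose that \cnew\ fails. By Lemma~\ref{cyclecore} we may assume that no chordless e-cycle is expansive, and need only show that each has gain $1$. This is clear if all labels are $1$ or $\infty$. If $G$ is reversible, a cycle of finite gain consists of undirected edges. Reversing it inverts the gain, and neither orientation is expansive, so the gain is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition~\cnew\ excludes cores, and so gives compatibility. A compatible reversible graph has no irreversible edges to delete. By Theorem~\ref{cores} it has no core, and satisfies \cnew.
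\end{proof}

\subsection{Undirected graphs}

In this subsection $G$ is undirected and has no short cycles, so it has no parallel edges. Suppose a path $P$ joins two vertices of a cycle $H$ and is otherwise disjoint from it. It forms cycles $H_1$ and $H_2$ with the two arcs of $H$, and directly from the definition
\begin{equation}\label{theta}
\parity(H_1)\parity(H_2)=(-1)^{|P|}\parity(H).
\end{equation}
In particular, if $P$ is a chord or an ear of an e-cycle, then exactly one of $H_1,H_2$ is an e-cycle. It follows that here {\em Condition~(KSF) holds iff every e-cycle is an s-cycle with no chord and no ear}.

Call an ear with inner vertices $p_1,\ldots,p_\ell$ {\bf clean} if these vertices induce a path, and only $p_1$ and $p_\ell$ among them have neighbours on the cycle. A shortest ear of a given cycle is clean. Indeed, a further edge among the $p_i$ would shorten it, and if some $p_i$ with $1<i<\ell$ had a neighbour on the cycle, then $p_1,\ldots,p_i$ or $p_i,\ldots,p_\ell$ would give a shorter ear.

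\begin{lem}\label{clean}
Let $G$ be compatible, and let $H$ be a chordless e-cycle with a clean ear. Then some $p\in\{p_1,p_\ell\}$ has two neighbours on $H$ such that $p$ and an arc of $H$ between them form an e-cycle.
\end{lem}
\begin{proof}
Switch so that the edges of $H$ traversed from S to R are positive and the others negative. Each vertex of $H$ then has one edge of each sign in $H$.

Suppose $p\in\{p_1,p_\ell\}$ is joined to $H$ by two edges of opposite signs. Let $C$ be the cycle formed by these edges and an arc of $H$. Each of the $|C|/2$ vertices of $C$ of the same type as $p$ has one edge of each sign in $C$. So $C$ has $|C|/2$ negative edges, and is an e-cycle.

Otherwise, switch $p_1,\ldots,p_\ell$ in turn so that all edges from the S-vertex $p_1$ to $H$ are negative, and $p_1p_2,\ldots,p_{\ell-1}p_\ell$ are alternately positive and negative, the first and last being positive. The edges from $p_\ell$ to $H$ have a common sign. If they are negative, the ear is coherent. If they are positive, switch at all S-vertices of $H$. This makes them negative, changes the sign of every edge of $H$, and affects no other edge of $K(H,P)$. The ear is then coherent for the opposite orientation of $H$. Both cases contradict Theorem~\ref{main}.
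\end{proof}

\begin{lem}\label{nofour}
If $G$ is compatible and has no e-cycle of length $4$, then it satisfies Condition~(KSF).
\end{lem}
\begin{proof}
It suffices to show that no e-cycle has a chord or an ear, since chordless e-cycles are s-cycles by Theorem~\ref{main}. Suppose otherwise. Choose an e-cycle $H$ with a chord or ear $P$ so that $H\cup P$ has as few vertices as possible and, subject to this, $H$ is as short as possible.

A chord of $H$ would give, by (\ref{theta}), a shorter e-cycle having the rest of $H$ as an ear. So $H$ is chordless, and $P$ is a shortest ear. By Lemma~\ref{clean}, one of $p_1,p_\ell$, say $p$, has neighbours $h_1,h_2$ on $H$ and forms an e-cycle $H_1$ with an arc $L_1$ between them. Let $L_2$ be the other arc, and let $p'$ be the other one of $p_1,p_\ell$. By (\ref{theta}), $p$ and $L_2$ also form an e-cycle $H_2$.

The vertex $p'$ has a neighbour $h$ on $H$. This has the same type as $p$, so it is an inner vertex of $L_1$ or $L_2$, and by symmetry we may assume it lies on $L_1$. As $H_1$ is not a $4$-cycle, $L_1$ has length at least $4$. Hence one of its two parts determined by $h$, say that ending at $h_2$, has an inner vertex $w$.

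Follow $P$ from $p$ to $p'$, step to $h$, and follow $L_1$ to $h_1$. This path joins vertices of $H_2$ of opposite types, and is an ear of $H_2$. Together with $H_2$ it uses only vertices of $H\cup P$, and misses $w$. This contradicts the choice of $H$ and $P$.
\end{proof}

An e-cycle of length $4$ can be switched so that all its edges are positive. Starting from its vertex sets $X$ and $Y$, repeatedly add to $X$ any S-vertex joined to all of $Y$ by edges of one sign, or add to $Y$ any R-vertex joined to all of $X$ by edges of one sign. Switch each added vertex to make these edges positive. When no vertex can be added, call $(X,Y)$ a {\bf maximal block}.

\begin{lem}\label{block}
If $G$ is compatible and $(X,Y)$ is a maximal block, then every path from $Y$ to $X$ uses an edge between $X$ and $Y$. Consequently $(X,Y)$ defines a split.
\end{lem}
\begin{proof}
Suppose not, and take a shortest path $y\,p_1\cdots p_\ell\,x$ using no such edge. The $p_i$ lie outside $X\cup Y$ and induce a path. Only $p_1$ has neighbours in $Y$, and only $p_\ell$ has neighbours in $X$.

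Since $p_1$ could not be added to $X$, there are $y_1,y_2\in Y$ such that $p_1$ is joined to $y_1$, and is either not joined to $y_2$ or joined to it with the other sign. Choose $x_1,x_2\in X$ in the same way for $p_\ell$. Then $H=x_1y_1x_2y_2$ is a chordless e-cycle with the clean ear $y_1p_1\cdots p_\ell x_1$. Any cycle formed by $p_1$ or $p_\ell$ with an arc of $H$ has length $4$ and exactly one negative edge. It is therefore an o-cycle, contrary to Lemma~\ref{clean}.

Let $U$ be the set of vertices connected to $Y$ once the edges between $X$ and $Y$ are removed, and let $W$ be its complement. The $4$-cycles of the block are chordless e-cycles, hence s-cycles, so this is a split.
\end{proof}

\begin{lem}\label{glue}
A graph with a split is compatible iff both pieces are compatible.
\end{lem}
\begin{proof}
The pieces are induced subgraphs, which gives one direction. For the other we verify Lemma~\ref{equiv}(d). Let $M$ have $w$ edges inside $W$ and $d$ edges between $X$ and $Y$. Note that no edge joins an S-vertex of $U$ to an R-vertex of $W$.

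If $d=0$, then $A_M$ is block triangular, with diagonal blocks coming from the two pieces. If $d\geq2$, the $w+d$ rows belonging to $W$ have rank at most $w+1$, so $A_M$ is singular.

Let $d=1$, with $xy\in M$. Let $M_1$ and $M_2$ consist of $xy$ together with the edges of $M$ inside $W$ and $U$ respectively. In the columns belonging to $U$, every row belonging to $W$ is a multiple of row $x$. Subtract multiples of row $x$ from the other $w$ rows belonging to $W$ to clear these entries. This makes both $A_M$ and $A_{M_1}$ block triangular with the same first diagonal block. Their second diagonal blocks are $A_{M_2}$ and $|A_{xy}|$ respectively. Hence
\[
|A_{xy}|\det A_M=\det A_{M_1}\det A_{M_2}\geq0.\qedhere
\]
\end{proof}

The next lemma reduces the search for ears to a search for cycles. Replacing part of a smallest configuration by shortest paths is a device familiar from \cite{CCLSV}.

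\begin{lem}\label{midpoint}
For each R-vertex $r$, S-vertex $s$ and edge with ordered ends $m_1,m_2$, fix shortest paths from $r$ to $m_1$ and from $m_2$ to $s$, when they exist. With the edge they form a walk from $r$ to $s$. Delete from $G$ the edges of this walk, and its vertices other than $r$ and $s$. Some e-cycle of $G$ has a chord or an ear iff one of the resulting graphs has an e-cycle through the corresponding $r$ and $s$.
\end{lem}
\begin{proof}
If such an e-cycle exists, the walk contains a path from $r$ to $s$, which is a chord or an ear. Conversely, a chord $rs$ is detected by taking $m_1=r$ and $m_2=s$.

Now let an e-cycle $H$ have an ear. Take a shortest one, from $r$ to $s$, of length $2k+1$ and with middle edge $m_1m_2$. Suppose some $m_i$ is at distance less than $k$ from $H$, with nearest vertex $h$. Follow a shortest path from $h$ to $m_i$, and then follow the ear to the end whose type is opposite to that of $h$. This walk has length at most $2k$ and no inner vertex on $H$, so it contains a shorter ear, a contradiction.

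Thus $m_1$ and $m_2$ are at distance $k$ from $H$. The fixed shortest paths have length $k$, and so meet $H$ only in $r$ and $s$. Hence $H$ survives the deletion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
(1) A compatible graph either satisfies (KSF), by Lemma~\ref{nofour}, or has a split into smaller compatible pieces, by Lemma~\ref{block}. Induction gives one direction. The other follows from Theorem~\ref{main} and Lemma~\ref{glue}.

(2) Reject if some e-cycle of length $4$ is not an s-cycle. Otherwise, if there is an e-cycle of length $4$, extend it to a maximal block. Reject if the conclusion of Lemma~\ref{block} fails. If it holds, split and treat both pieces in the same way.

A split of a graph with $N$ vertices gives pieces with $N_1,N_2\geq3$ vertices, where $(N_1-2)+(N_2-2)=N-2$. So there are fewer than $N$ splits in all. By Lemmas~\ref{nofour} and~\ref{glue}, it remains to test (KSF) in each final piece. By Lemma~\ref{midpoint}, this needs answers to polynomially many questions of two kinds:
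\begin{enumerate}
\item[Q1.] Is there an e-cycle which is not an s-cycle?
\item[Q2.] Is there an e-cycle through two given vertices?
\end{enumerate}
We reject iff some answer is ``yes''. Lemma~\ref{tests} supplies the required algorithms.
\end{proof}

\subsection{Irreversible reactions}

\begin{proof}[Proof of Theorem~\ref{hard}]
Given a loopless digraph and distinct vertices $u_1,v_1,u_2,v_2$, it is NP-complete to decide whether there are vertex-disjoint directed paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$ \cite{FHW}. Take a species $X_w$ for each vertex $w$, and two more species $Y_1,Y_2$. Take a reaction $X_w\to X_{w'}$ for each arc $ww'$, together with
\[
X_{v_1}\to2Y_1,\qquad X_{v_2}\to Y_2,\qquad Y_1+X_{u_2}\to0,\qquad Y_2+X_{u_1}\to0.
\]
In the DSR graph, reactants give negative undirected edges and products give positive irreversible edges. Every R-vertex has degree two.

Call the last two reactions {\em links}. A cycle passes through any other reaction from reactant to product. It passes through a link only starting from $Y_i$, since $Y_i$ has no other edge with S-to-R direction. So cycles of $G$ correspond to directed cycles of the digraph with arcs $v_1u_2$ and $v_2u_1$ added. A cycle through both links exists iff the two disjoint paths do.

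The parity of a cycle is the product, over its R-vertices, of $-\sign(e)\sign(e')$, where $e,e'$ are the two edges at the vertex. This factor is $-1$ at a link and $+1$ elsewhere. Thus an e-cycle uses both links or neither.

If no cycle uses both links, every e-cycle has all labels $1$. Since R-vertices have degree two, each component of the intersection of two distinct cycles has its ends at S-vertices, and so has even length. Hence \cstar\ holds, and so does $\mathcal P$. If some cycle uses both links, it is an e-cycle of gain $2$ and an induced subgraph. By Lemmas~\ref{cyclecore} and~\ref{corewit}, $G$ is incompatible and $\mathcal P$ fails.

Finally, failure of \cstar\ or \cnew\ is certified by the offending cycles or ear. Incompatibility of these networks is certified by a matching with $\det A_M<0$.
\end{proof}

\section{Examples}

\subsection{Back to the phosphorylation chain}

In (\ref{chain}) every reaction is adjacent to both $T$ and $D$. So a chordless cycle through both has the form $TR_iDR_j$, which is an e-cycle and an s-cycle. Every other cycle consists of $T$ or $D$ together with a path $R_iX_i\cdots R_j$, and is an o-cycle.

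When $TR_iDR_j$ is switched as in the definition of coherence, the edges from $R_i$ to $T$ and $D$ have opposite signs. The same then holds for every reaction, and in particular for the last inner vertex of any ear. So no ear is coherent, and \cnew\ holds. Alternatively, one split, with $X=\{T,D\}$ and $Y$ the set of all reactions, leaves two pieces with no e-cycles.

\subsection{A harmless positive feedback loop}

Consider the reactions
\[
R_1:\ X\rightleftharpoons Y,\qquad R_2:\ Y\rightleftharpoons Z,\qquad R_3:\ Z\rightleftharpoons X,\qquad R_4:\ 0\rightleftharpoons E.
\]
Suppose $X$ increases the net rate of $R_4$, and $E$ increases that of $R_1$. The e-cycle $XR_4ER_1YR_2ZR_3$ has infinite gain, so (KSF) fails. But $XR_1$ is a chord of this cycle, and $XR_4ER_1$ is an o-cycle. The only chordless e-cycles are the two orientations of $XR_1YR_2ZR_3$, which are s-cycles with no ears. The system with outflows is therefore injective.

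If $E$ acts on $R_2$ instead, then $XR_4ER_2ZR_3$ is a chordless e-cycle of infinite gain. Corollary~\ref{maincor} now produces a bistable system.

\subsection{The TCA cycle}

The last stage of the TCA cycle model in \cite{BC} fails Condition~\cstar. The e-cycle of infinite gain pointed out there has the chord OAA--$R_8$, and so plays no part in \cnew. However, the e-cycle OAA--$R_1$--CIT--$R_2$--ISOC--$R_3$--$\alpha$KG--$R_9$ has the coherent ear $R_3$--NADH--$R_4$--$\alpha$KG. The resulting core is an induced subgraph, so this DSR graph is incompatible by Lemma~\ref{corewit}.

\subsection{Cancellation by irreversible edges}

Let $B$ range over the nonnegative diagonal matrices, and let
\[
A=\left[\begin{array}{rrr}1&2&-2\\-2&1&2\\2&-2&1\end{array}\right].
\]
As $A+A^T=2I$, all principal minors of $A$ are positive, and the DSR graph is compatible. Yet the diagonal and the entries $-2$ form a chordless e-cycle of gain $8$. So reversibility cannot be dropped from the second part of Theorem~\ref{main}. As Theorem~\ref{cores} predicts, compatibility is lost on deleting irreversible edges, here those with entry $+2$.

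\section{Discussion and Conclusions}

For reversible DSR graphs, the gap between cycle conditions and matrix conditions is closed by looking only at chordless cycles and their coherent ears. In the undirected case, the whole gap between Condition~(KSF) and compatibility comes from blocks of rank one, such as those created by a pair of cofactors shared among several reactions.

Switching at species is important here. For a reversible reaction network, a core obtained by switching only at reactions is an autocatalytic subnetwork in the sense of \cite{BLN}. Bendeks and Kuperberg have shown that detecting these is NP-complete \cite{BK}. By Theorem~\ref{alg}, the larger family of cores relevant to injectivity can be detected efficiently.

We have not given an exact cycle condition for the compatibility of a single graph with irreversible edges. Taking $B$ diagonal shows that such a condition would have to recognise arbitrary $P_0$ matrices; the closely related $P$ matrix problem is coNP-complete \cite{Cox}. Theorem~\ref{hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time sufficient test can accept every graph satisfying Condition~\cstar.

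Two algorithmic questions remain open. One is whether randomness can be removed from Theorem~\ref{alg} for arbitrary rational labels. The other is the complexity of Condition~\cnew\ for reversible graphs with modulating edges. With $A=I$, this problem contains the recognition of sign nonsingular matrices, which is solved in \cite{RST,McC}.

\appendix

\section{Finding e-cycles in undirected graphs}\label{app}

The method below combines two known ideas. One is the summation over odd permutations used to compute permanents modulo $4$ and to find even directed cycles \cite{Val,BHK,CCLMW}. The other is the cancellation of undirected cycles by reversal in characteristic two \cite{Bj}.

\begin{lem}\label{tests}
For undirected DSR graphs with no short cycles, and with rational or infinite labels, each of Q1 and Q2 has a randomised polynomial-time algorithm which never wrongly answers ``yes'', and which recognises a ``yes'' instance with probability at least $1/2$. If all labels are $1$ or $\infty$, both have deterministic polynomial-time algorithms.
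\end{lem}
\begin{proof}
Number the vertices $1,\ldots,N$. Let $Z$ be an $N\times N$ matrix over a commutative ring of characteristic two, whose off-diagonal entries vanish except at adjacent pairs. Consider the permutations $\pi$ which send each vertex to itself or to a neighbour. Each consists of fixed points, transpositions along edges, and cycles of $G$. Let $\epsilon(\pi)$ be the number of e-cycles among the latter, and define
\[
\Phi(Z)=\sum_\pi \epsilon(\pi)\prod_v Z_{v,\pi(v)}.
\]

{\bf Evaluating $\Phi$.} Call a step $v\to\pi(v)$ {\em marked} if it goes from S to R along a negative edge, or from R to S along a positive edge. A transposition has one marked step. A cycle of $G$ has an even number of marked steps iff it is an e-cycle. All nontrivial cycles of $\pi$ have even length, so their number is congruent modulo $2$ to the number of inversions of $\pi$. Therefore
\[
\epsilon(\pi)\equiv\#\{\text{inversions}\}+\#\{\text{marked steps}\}\pmod2.
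\]
In characteristic two, the sum of the products $\prod_vZ_{v,\pi(v)}$ over permutations with one or two prescribed values equals the corresponding entries times a complementary minor. Summing over possible inversions and marked steps expresses $\Phi(Z)$ in terms of $O(N^4)$ determinants.

{\bf Q1.} Multiply all finite labels by a common denominator, which changes no gain. In polynomial time, write the resulting integers as products of powers of pairwise coprime integers greater than $1$ \cite{BDS}. Replacing these factors by indeterminates turns the label of each edge $e$ into a monomial $g_e$. For an edge labelled $\infty$, let $g_e$ be a new indeterminate. A cycle is an s-cycle iff the products of the $g_e$ over its two sets of alternate edges are equal.

Take a further indeterminate $z_e$ for each edge. Put $Z_{vv}=1$ and, for an edge $e$ between an S-vertex $s$ and an R-vertex $r$, put $Z_{sr}=z_e$ and $Z_{rs}=z_eg_e$. Suppose every e-cycle is an s-cycle. Each $\pi$ with $\epsilon(\pi)$ odd contains an e-cycle. Reversing the one with the least vertex pairs off these permutations without changing their terms, so $\Phi(Z)=0$.

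Suppose instead that an e-cycle $C$ is not an s-cycle. Only the two orientations of $C$ contribute to the coefficient of $\prod_{e\in C}z_e$, and they contribute distinct monomials. So $\Phi(Z)\neq0$.

{\bf Q2.} Let the given vertices be $r$ and $s$. Use the same matrix with all $g_e=1$. Fix distinct neighbours $u,u'$ of $r$. Let $\Psi$ be the part of $\Phi(Z)$ coming from permutations with $\pi(u)=r$ and $\pi(r)=u'$, in which $s$ lies on a cycle of length at least $4$. Prescribing values of $\pi$ amounts to setting entries of $Z$ to zero. So $\Psi$ is a sum of values of $\Phi$, one for each choice of a predecessor and a different successor of $s$.

Permutations containing a cycle of $G$ which avoids $r$ cancel in pairs, on reversing the one such cycle with the least vertex. Each remaining permutation contains exactly one cycle of $G$, and this passes through $u,r,u'$ and $s$. Hence $\Psi=0$ unless there is an e-cycle $C$ of this kind. If there is, the monomial $\prod_{e\in C}z_e$ has coefficient $1$. We try all choices of $u,u'$.

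All these polynomials have degree polynomial in the size of the input. A nonzero polynomial of degree at most $d$ vanishes at a uniformly random point over a finite field $\mathbb F$ with probability at most $d/|\mathbb F|$ \cite{Sch}. Evaluating over a field of characteristic two with $|\mathbb F|\geq2d$ gives the randomised algorithms.

{\bf Labels $1$ and $\infty$.} Here Q1 asks for an e-cycle through some edge labelled $\infty$. Replace each positive edge by a path of length $5$, and each negative edge by a path of length $3$. The e-cycles become exactly the cycles whose length is divisible by $4$. After trying all choices of neighbours and residues, Q1 and Q2 ask for one or two disjoint paths with given ends and given lengths modulo $4$. Liu and Yoo \cite{LY} have shown that, for any fixed number of paths and any fixed modulus, this problem can be solved in polynomial time in undirected graphs.
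\end{proof}

\end{document}
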